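\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Nabla}{\bm{\nabla}}
\DeclareMathOperator{\trr}{tr}

\begin{document}

\title{Interactions at the Free-Majorana Measurement-Induced Transition:\\
A Parameter-Free Epsilon Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Foster, Guo, Jian, and Ludwig conjectured that weak interactions do not change the critical point of monitored Majorana chains in class DIII. This requires the interaction-induced ``mass'' operator to have dimension $\Delta_M>2$. Their expansion in the replica number $R=2-\epsilon$ contains an undetermined parameter, on which the sign of $\Delta_M-2$ depends. We compute $\Delta_M$ without such a parameter, directly in the SO($R$) sigma model. We show that $\Delta_M=2+a\epsilon+O(\epsilon^2)$, where $a$ is fixed, to all orders in the sigma-model coupling, by the sum of two finite-size gaps of the vortex-free theory. The one-loop gaps give $a=0.120$, and the two-loop correction vanishes identically. At this accuracy the mass is \emph{dangerously irrelevant} near $R=2$, and there is no interacting fixed point nearby. We also obtain the correlation-length exponent to next-to-leading order, $1/\nu=\sqrt{\epsilon/2}-3\epsilon/16$. Extrapolation to the Born-rule value $R=1$ gives $\nu\simeq1.9$ and a nearly marginal mass, but is not accurate enough to decide the conjecture there.
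\end{abstract}

\maketitle

\section{Introduction \label{sec:intro}}

Monitoring a quantum many-body system can drive a measurement-induced phase transition (MIPT) in its entanglement \cite{Li18,Skinner19}. For noninteracting Majorana chains with no conservation law other than fermion parity (class DIII), the long-distance theory is a sigma model on the group SO($R$) \cite{Jian23,Fava23}. The Born rule corresponds to $R\to1$ replicas \cite{Jian20,Bao20}. The proliferation of $\mathbb{Z}_2$ vortices drives a transition from a ``thermal metal'' to an area-law phase. The same theory arises in the decoding of surface codes with coherent errors \cite{Yang26}.

Interactions add a ``mass'' term that breaks the continuous replica symmetry and produces volume-law entanglement \cite{Guo24,Poboiko24}. Foster, Guo, Jian, and Ludwig (FGJL) \cite{FGJL} conjectured that this term is dangerously irrelevant at the class-DIII critical point. A generic volume- to area-law transition would then be governed by free fermions. They supported the idea with an expansion in $\epsilon=2-R$, based on an auxiliary Wess-Zumino-Novikov-Witten (WZNW) model at level $q=8-x\epsilon$. It gives
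\begin{align}\label{FGJLres}
 \Delta_M=2+\frac{2x-5}{4}\,\epsilon,
 \qquad
 \frac1\nu=\frac{1+\sqrt{33-8x}}{8}\,\epsilon
\end{align}
for the mass dimension and the correlation-length exponent. The parameter $x$ is not determined, so irrelevance ($x>5/2$) had to be postulated. A recent large-scale study of the noninteracting transition \cite{Fan26} lists the relevance of the mass as an open question.

A different expansion about $R=2$ goes back to Cardy and Hamber \cite{CardyHamber}. It was developed for $\mathbb{Z}_2$ vortices by Fu and Kane \cite{FuKane}, and applied to loop models in Ref.~\cite{Nahum13} and to monitored fermions in Refs.~\cite{Jian23,Fava23}. At leading order it gives $1/\nu\propto\sqrt\epsilon$. It cannot decide the conjecture at that order, because the mass is marginal at the $R=2$ transition.

In this work we carry the latter expansion to the next order and include the mass. The main step is to show that the product of the mass and the vortex fugacity has a simple renormalization group (RG) flow. A duality of the $R=2$ theory removes both the nonlinear vortex corrections and the scheme dependence from this flow. What remains is a pair of energy levels of the sigma model on a ring, which we evaluate through two loops.

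Two limitations should be kept in mind. As in the expansions just cited, we assume that the RG flow and the finite-size spectrum are analytic in $R$ and in the couplings near $R=2$. In addition, the \emph{numerical value} of $a$, including its sign, comes from a loop series at coupling $g_c=1/8$. Its first omitted term is of order $g_c^2=1/64$, and we do not bound the remainder.

\subsection{Outline}

Section~\ref{sec:results} defines the theory, states the results, and discusses numerical tests. The derivation is in Sec.~\ref{sec:details}, and Sec.~\ref{sec:conclusion} lists open problems. The Appendices contain the mode sums and the dimensions of other operators.

\section{Interactions at the noninteracting MIPT \label{sec:results}}

\subsection{Field theory}

We start from the action \cite{FGJL}
\begin{align}\label{S}
 S=\int d^2r\left\{
 \frac{\trr[\Nabla\hat X^T\!\cdot\Nabla\hat X]}{16\pi g}
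 -\frac{M}{16}\sum_{j,k=1}^R X_{jk}^4\right\},
\end{align}
with $\hat X\in\mathrm{SO}(R)$. The stiffness of Ref.~\cite{FGJL} is $\lambda=1/\pi g$, and $M$ is proportional to the square of the interaction strength. For $M=0$ the symmetry is SO($R$)$\times$SO($R$). Up to a constant, the mass operator is a traceless symmetric tensor of rank four under each factor. Vortices enter with a fugacity $y_V$. Their total number is even, so $y_V\to-y_V$ is a symmetry of the flow.

For $R=2$, $\hat X$ is a rotation by an angle $\phi$, with action $(\Nabla\phi)^2/8\pi g$. The operator $e^{\ii Q\phi}$ has dimension $gQ^2$. The mass is $\cos4\phi$, and
\begin{align}\label{R2dims}
 \Delta_M=16g,\qquad \Delta_V=\kappa\equiv\frac1{4g},
\end{align}
where $\Delta_V$ is the vortex dimension. Both operators are marginal at the Kosterlitz-Thouless (KT) point $g_c=1/8$ \cite{JKKN}.

For $R=2-\epsilon$ the stiffness runs even without vortices. We write
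\begin{align}\label{betadef}
 \frac{d\kappa}{d\ln L}=\epsilon\,\beta(\kappa)+O(\epsilon^2).
\end{align}
The function $\beta$ is scheme independent, since Eq.~(\ref{R2dims}) fixes the meaning of $\kappa$ up to $O(\epsilon)$. Below, $\beta$ and $\beta'$ denote its value and slope at $\kappa=2$.

\subsection{Results of the epsilon expansion \label{sec:summary}}

Place the theory with $M=y_V=0$ on a ring of circumference $L$, and measure gaps above the vacuum in units of $2\pi/L$. Let $E_M$ be the lowest gap in the representation of the mass. Let $E_V$ be the lowest singlet gap in the sector where $\hat X$ winds around the noncontractible loop of SO($R$). Both are functions of $\epsilon$ and of the running coupling $g$ at scale $L$.

At the noninteracting MIPT we find
\begin{subequations}\label{exact}
\begin{align}
 \Delta_M&=2+a\,\epsilon+O(\epsilon^2),\label{exactM}\\
 a&=\frac{\partial}{\partial\epsilon}\,(E_V+E_M)\Big|_{\epsilon=0,\;g=1/8},\label{aformula}\\
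 \frac1\nu&=\sqrt{2\beta\epsilon}
 +\left(\frac{\beta'}2-\frac{3\beta}4\right)\epsilon+O(\epsilon^{3/2}).\label{exactnu}
\end{align}
\end{subequations}
These relations involve no expansion in $g$. The loop expansion of the ingredients is
\begin{align}\label{values}
\begin{aligned}
 a&=0.1204+0\cdot g_c+O(g_c^2),\\
 \beta(\kappa)&=\tfrac14+0\cdot g+O(g^2),
\end{aligned}
\end{align}
with the one-loop value of $a$ given by the sums in Eq.~(\ref{aclosed}). Through two loops, therefore,
\begin{align}\label{main}
 \Delta_M=2+0.120\,\epsilon,
 \qquad
 \frac1\nu=\sqrt{\frac\epsilon2}-\frac{3\epsilon}{16}.
\end{align}
The mass is irrelevant. To reverse the sign, the three-loop coefficient in $a$ would have to be below $-7.7$. For comparison, the separate one-loop contributions of $E_V$ and $E_M$ are $0.603$ and $-0.483$.

These two contributions represent competing effects. At fixed $g$, lowering $R$ makes the mass \emph{more} relevant. Indeed, the weak-coupling formula $\Delta_M=4(R+2)g$, evaluated at $g_c$, would give $2-\epsilon/2$. However, lowering $R$ also raises the cost of a vortex through the fluctuation determinant. The transition then moves to larger $g$, and this effect is the larger one.

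The irrelevance is dangerous in the sense of Ref.~\cite{FGJL}. On the weakly monitored side $g$ decreases, the mass becomes relevant, and the system flows to the volume-law phase. We also find that the three-coupling flow has no interacting fixed point in an $\epsilon$-independent neighborhood of the KT point. The multicritical point of Ref.~\cite{FGJL} is absent.

Equation~(\ref{main}) does not agree with Eq.~(\ref{FGJLres}) for any fixed $x$, because the powers of $\epsilon$ in $\nu$ differ. The reason is the WZNW term. At level $q$ the one-loop flow is \cite{Witten84}
\begin{align}
 \frac{d\kappa}{d\ln L}=\frac{\epsilon}{4}\left[1-(qg)^2\right].
\end{align}
The WZNW term vanishes for $R=2$, so any level can be used to represent that case. At first order in $\epsilon$, however, the level matters. The choice $q=8$ cancels the running of the stiffness at $g_c$, and this running is what balances the vortices at the critical point. The monitored-fermion action (\ref{S}) has $q=0$ for every $R$. No level deformation needs to be chosen.

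\subsection{Extrapolation and numerical tests \label{sec:num}}

Table~\ref{tab} compares the expansion with known exponents. It includes the dimension $\Delta_1$ of $\hat X$, which vanishes at $R=1$ because $\hat X=1$ there. It also includes the loop model with crossings \cite{Nahum13}, to which our one-loop formulas apply with $\epsilon=1/2$ (Appendix~\ref{app:other}). Nothing is fitted.

\begin{table}[t]
\caption{Leading order, the order obtained here, and known values. The loop-model exponents $x_2$ and $x_4$ are the two- and four-leg dimensions. The series for $1/\nu$ is evaluated and then inverted.\label{tab}}
\begin{ruledtabular}
\begin{tabular}{llccc}
Model & & Leading & This work & Known\\
\hline
DIII & $\nu$ & 1.41 & 1.92 & 2.1 \cite{Jian23}, 2.4 \cite{Fan26}\\
($\epsilon=1$) & $\Delta_1$ & 0.125 & 0.063 & 0\\
 & $\Delta_M$ & 2 & 2.12 & unknown\\
\hline
Loops & $\nu$ & 2 & 2.46 & 2.745(19) \cite{Nahum13}\\
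($\epsilon=1/2$) & $x_2$ & 0.125 & 0.094 & 0.091(1) \cite{Nahum13}\\
 & $x_4$ & 0.5 & 0.474 & 0.491(1) \cite{Nahum13}
\end{tabular}
\end{ruledtabular}
\end{table}

All five corrections that can be checked have the right sign. Four improve the estimate, while that for $x_4$ overshoots. The remaining errors are too large to establish $\Delta_M>2$ at $R=1$. For example, factoring out the Casimir gives $\Delta_M=2(1-\epsilon/4)(1+0.310\,\epsilon)$, which is equivalent at first order but equals $1.97$ at $\epsilon=1$. Both forms suggest a nearly marginal mass. This motivates two tests.

(i): A nearly marginal coupling drifts slowly, so comparing interacting and noninteracting circuits at small sizes could be misleading. It is better to measure $\Delta_M$ in the \emph{noninteracting} circuit. Let $\psi=\gamma_1+\ii\gamma_2$ combine Majorana operators from two replicas. A product of four $\psi$'s at neighboring sites, on each Keldysh contour, is a highest-weight component of the mass multiplet. In each trajectory $\langle\psi\psi\rangle=0$. By Wick's theorem, the two-point function is then the Born average of an $8\times8$ determinant of contour-ordered Green's functions between two spacetime points. At criticality it should decay as $r^{-2\Delta_M}$, up to possible logarithms.

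(ii): If $\Delta_M>2$, the usual scaling argument predicts the onset of the volume law. At the correlation length $\xi$ the dimensionless mass is $M\xi^{2-\Delta_M}$. Beyond $\xi$ it grows as $L^2$, up to logarithms, and pins $\hat X$ at the length $M^{-1/2}\xi^{\Delta_M/2}$. The entropy density scales as the inverse of this length, and so should vanish with exponent $\nu\Delta_M/2$.

\section{Technical approach \label{sec:details}}

\subsection{Flow equations through cubic order \label{sec:flow}}

At $R=2$ and $g=g_c$, the chiral halves of the mass and vortex operators are the SU(2)$_1$ currents $J^\pm$ and $\bar J^\pm$ \cite{Ginsparg,LGN}. With a suitable choice of signs, the vortex is $J^1\bar J^1+J^2\bar J^2$, the mass is $J^1\bar J^1-J^2\bar J^2$, and the stiffness operator is $J^3\bar J^3$. The general perturbation is $\sum_b u_bJ^b\bar J^b$, with
\begin{align}\label{udef}
 u_1=y_V+y_M,\quad u_2=y_V-y_M,\quad u_3=-y_K.
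\end{align}
Here $y_M$ is the dimensionless mass, and $y_K>0$ lowers the stiffness.

We use a scheme, such as point splitting, that respects the rotations of $J$ and $\bar J$. The flow is then covariant under permutations of the $u_b$ and under sign changes of any two. One such operation is the \emph{duality}
\begin{align}\label{duality}
 y_V\leftrightarrow y_M,\qquad y_K\to-y_K.
\end{align}
Let a dot denote $d/d\ln L$. After fixing the overall normalization, covariance allows only
\begin{align}
 \dot u_1=-u_2u_3-c\,u_1(u_2^2+u_3^2)-c'u_1^3+O(u^4)
\end{align}
and its permutations. A single nonzero $u_b$ moves the free boson along its fixed line, so $c'=0$. On that line $\Delta_{V,M}=2\pm u_3+c\,u_3^2$. Equation~(\ref{R2dims}) requires $\Delta_V\Delta_M=4$, which gives $c=1/4$. This is the standard two-loop sine-Gordon flow \cite{AGG}, extended to include the mass. In particular,
\begin{align}\label{kappay}
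 \kappa=2-y_K+y_K^2/4+O(y_K^3).
\end{align}

Now let $R=2-\epsilon$. The symmetry $y_V\to-y_V$ and the replica symmetry forbid constant terms in $\dot y_V$ and $\dot y_M$. They also forbid linear mixing among the three couplings. The new terms in $\dot y_K$ follow from Eqs.~(\ref{betadef}) and (\ref{kappay}). With $D\equiv y_V^2-y_M^2$, we obtain
\begin{subequations}\label{RG}
\begin{align}
 \dot y_K={}&D-\epsilon\beta-\tfrac12y_K(y_V^2+y_M^2)\nonumber\\
 &+\epsilon\left(\beta'-\tfrac12\beta\right)y_K,\\
 \dot y_V={}&\left[y_K-\tfrac14(y_K^2+D)-\epsilon a_V\right]y_V,\\
 \dot y_M={}&\left[-y_K-\tfrac14(y_K^2-D)-\epsilon a_M\right]y_M,
\end{align}
\end{subequations}
where $a_V$ and $a_M$ are constants. The omitted terms are $O(y^4,\epsilon y^2,\epsilon^2)$. Defining $a\equiv a_V+a_M$, the last two equations give
\begin{align}\label{product}
 \frac{d\ln|y_Vy_M|}{d\ln L}=-a\,\epsilon-\tfrac12y_K^2 .
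\end{align}
The terms linear in $y_K$ and in $D$ have canceled.

\subsection{Fixed points \label{sec:fp}}

For $\beta>0$, the noninteracting fixed points are
\begin{align}\label{FP}
 y_M^*=0,\quad (y_V^*)^2=\epsilon\beta,\quad
 y_K^*=\epsilon\left(a_V+\tfrac14\beta\right),
\end{align}
up to $O(\epsilon^2)$. There $\dot y_V=0$ and $y_K^2=O(\epsilon^2)$, so Eq.~(\ref{product}) gives $2-\Delta_M=-a\epsilon$. The omitted terms are even in $y_V$ and contribute at $O(\epsilon^2)$. This is Eq.~(\ref{exactM}).

The linearized flow in the $(y_K,y_V)$ plane is the matrix
\begin{align}
 \begin{bmatrix}
 \epsilon(\beta'-\beta) & 2y_V^*\\
 y_V^* & -\epsilon\beta/2
 \end{bmatrix}+O(\epsilon^{3/2}).
\end{align}
Its eigenvalues are $\pm\sqrt{2\beta\epsilon}+\epsilon(\beta'/2-3\beta/4)$. The positive one is Eq.~(\ref{exactnu}).

If $a\ne0$, there are no other fixed points nearby. For $y_V=0$ we have $\dot y_K<0$. For $y_Vy_M\neq0$, define $F_\pm=\dot y_V/y_V\pm\dot y_M/y_M$. At $\epsilon=0$ the functions $\dot y_K$ and $F_\pm$ vanish to all orders when $y_K=D=0$, since only one $u_b$ is then nonzero. Near the origin $\dot y_K\simeq D$ and $F_-\simeq2y_K-D/2$ are independent. The conditions $\dot y_K=F_-=0$ therefore force $y_K,D=O(\epsilon)$. By duality, $F_+$ at $\epsilon=0$ is even under $(y_K,D)\to(-y_K,-D)$. Hence $F_+=-\epsilon[a+O(y)]+O(\epsilon^2)$, which cannot vanish.

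\subsection{The mass exponent from finite-size gaps \label{sec:gaps}}

We now derive Eq.~(\ref{aformula}). Take $y_V$ and $y_M$ infinitesimal, and let $\gamma_i=2-\dot y_i/y_i$ be their running dimensions, $i\in\{V,M\}$. From Eq.~(\ref{product}),
\begin{align}\label{gammasum}
 \gamma_V+\gamma_M=4+a\,\epsilon\qquad\text{at }y_K=0.
\end{align}
In a conformal theory we could identify $\gamma_i$ with $E_i$ \cite{Cardy84}. Here the stiffness runs, and the two differ at order $\epsilon$. This difference must be retained.

Insert the perturbing term $i$ of the Lagrangian at the origin. The insertion is RG invariant. It cannot mix with a total derivative, because no dimension-one current has its quantum numbers. Map the plane to a cylinder by $z=e^{\tau+\ii s}$. Since the action is classically conformal, the result is the same sigma model on a ring whose size, in cutoff units, grows as $e^\tau$. No term linear in $\Nabla\tau$ arises, as there is no singlet current for it to multiply. The only effect is that $y_K$ drifts with $\tau$ at a rate $O(\epsilon)$.

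At $R=2$ the level $E_i$ is separated from all others of the same symmetry. (The two winding directions give degenerate states, but only their even combination is invariant under replica reflections.) The evolution is therefore adiabatic. Let $\mathcal A_i(\tau)$ be the amplitude of the normalized instantaneous eigenstate, relative to the vacuum amplitude without the insertion. It obeys $d\ln\mathcal A_i/d\tau=-E_i+O(\epsilon^2)$.

On the other hand, RG invariance and dimensional analysis give
\begin{align}
 \mathcal A_i(\tau)=e^{-2\tau}\,y_i(\tau)\,Z_i\big(y_K(\tau)\big)
\end{align}
for some function $Z_i$. Comparing the two expressions,
\begin{align}\label{Egamma}
 E_i=\gamma_i-\dot y_K\,\frac{\partial\ln Z_i}{\partial y_K}+O(\epsilon^2).
\end{align}
Because $\dot y_K=O(\epsilon)$, we need $Z_i$ only at $R=2$. There the duality (\ref{duality}) gives $Z_M(y_K)=Z_V(-y_K)$. The product $Z_VZ_M$ is even, so the correction terms cancel in the sum at $y_K=0$:
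\begin{align}
 E_V+E_M=4+a\,\epsilon+O(\epsilon^2).
\end{align}
This is Eq.~(\ref{aformula}). At $\epsilon=0$ the sum equals $1/4g+16g$, which is stationary at $g_c$. A redefinition $g\to g+O(\epsilon)$ thus leaves $a$ unchanged, and we may compute the gaps in any scheme.

\subsection{The gaps at one loop \label{sec:oneloop}}

Take a ring $s\in[0,2\pi)$, and let $\hat T$ generate rotations in the plane of replicas 1 and 2. We expand about the classical solutions
\begin{align}
 \hat X=e^{\phi\hat T/2}\,e^{\hat W}e^{\phi\hat T/2},
 \qquad \phi=ws-\ii\mu\tau,
\end{align}
with $\hat W$ antisymmetric. The vortex state has $w=1$ and $\mu=0$. The highest-weight state of the rank-$Q$ symmetric representation has $w=0$ and angular velocity $\mu=2gQ$. We call its gap $E_Q$, so that $E_M=E_4$. As in large-charge expansions \cite{Badel}, we count loops at fixed $\mu$. At the KT point the mass has $\mu=1$.

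To quadratic order, and dropping total derivatives, the Lagrangian is
\begin{multline}\label{Lquad}
 16\pi g_0\,\mathcal L=2(\Nabla\phi)^2+\trr[\Nabla\hat W^T\!\cdot\Nabla\hat W]\\
 -\tfrac14(\Nabla\phi)^2\trr\big([\hat T,\hat W]^T[\hat T,\hat W]\big),
\end{multline}
where $g_0$ is the bare coupling. Set $n\equiv R-2=-\epsilon$. Only the $2n$ real fields $W_{1j}$ and $W_{2j}$ with $j\ge3$ feel the background. Their frequencies are
\begin{align}\label{omega}
 \omega_k=\sqrt{k^2+(\mu^2-w^2)/4},\qquad k\in\mathbb Z+w/2.
\end{align}
The shift of $k$ follows from periodicity of $\hat X$, since conjugation by $e^{\pi\hat T}$ reverses the sign of these fields. For the vortex, the modes $k=\pm1/2$ have zero frequency. They are global rotations of the winding solution, and the singlet wave function is constant along them.

The one-loop gap is
\begin{align}\label{E1loop}
 E=\frac{\mu^2+w^2}{4g_0}
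 +n\Bigg[\sum_{k\in\mathbb Z+w/2}\omega_k-\sum_{k\in\mathbb Z}|k|\Bigg],
\end{align}
with $\mu=2g_0Q$. We use dimensional regularization, which does not renormalize the velocity. Appendix~\ref{app:sums} shows that the bracket equals
\begin{align}\label{brackets}
\begin{aligned}
 &\mu^2\Lambda/4+\mu/2-\sigma(\mu) &&(w=0),\\
 &-\Lambda/4-v &&(w=1,\ \mu=0).
\end{aligned}
\end{align}
Here $\Lambda$ is the regulated sum $\sum_{k\ge1}1/k$, with $d\Lambda/d\ln L=1$, and
\begin{align}
 \sigma(\mu)&=2\sum_{k=1}^\infty\left[k+\frac{\mu^2}{8k}-\sqrt{k^2+\frac{\mu^2}4}\right],\label{sigma}\\
 v&=\frac14+\frac{\ln2}2+\tilde\sigma,\label{v}\\
 \tilde\sigma&=2\sum_{k=\frac32,\frac52,\ldots}\left[k-\frac1{8k}-\sqrt{k^2-\frac14}\right].\label{tsigma}
\end{align}
The single renormalization $1/g=1/g_0-n\Lambda$ removes the divergence in both sectors. It gives $\beta=1/4$, the known one-loop flow \cite{Jian23,Fava23}. To first order in $\epsilon$,
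\begin{subequations}\label{gapsfinal}
\begin{align}
 E_Q&=gQ^2-\epsilon\left[gQ-\sigma(2gQ)\right],\label{EQ}\\
 E_V&=\frac1{4g}+\epsilon\,v .
\end{align}
\end{subequations}
As a check, $\sigma=O(\mu^4)$, so at small $g$ Eq.~(\ref{EQ}) becomes the rotor spectrum $gQ(Q+R-2)$. For $Q=4$ this is the weak-coupling mass dimension of Ref.~\cite{FGJL}.

Inserting Eq.~(\ref{gapsfinal}) into Eq.~(\ref{aformula}) gives
\begin{align}\label{aclosed}
 a=v-\frac12+\sigma(1)=\frac{2\ln2-1}{4}+\tilde\sigma+\sigma(1).
\end{align}
The three terms on the right are positive. They equal $0.09657$, $0.00678$, and $0.01702$, with sum $0.12037$.

\subsection{Absence of a two-loop correction \label{sec:twoloop}}

The two-loop term linear in $\epsilon$ can be found from isomorphisms between low-rank groups, a device familiar from sigma-model beta functions \cite{Hikami83}. Write either regulated gap as
\begin{align}
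 E^{(R)}(g_0)=\sum_{\ell\ge0}g_0^{\ell-1}P_\ell(n),
\end{align}
at fixed $\mu$ and $w$. The coefficients have three properties.

First, $P_\ell$ is a polynomial in $n$ of degree at most $\ell$. The vertices are single traces, and the frequencies (\ref{omega}) do not depend on $n$. Jacobians for the measure and the collective coordinates can be written as ghost loops with the same index structure. Thus $n$ enters only through closed index lines with $j\ge3$. A connected $\ell$-loop graph has at most $\ell+1$ index lines. If all of them have $j\ge3$, the graph does not see the background and cancels against the vacuum energy.

Second, $P_\ell(0)=0$ for $\ell\ge1$, because the $R=2$ theory is free.

Third, $P_\ell(2)=2^\ell P_\ell(1)$. To see this, use $\mathrm{so}(4)=\mathrm{so}(3)\oplus\mathrm{so}(3)$. In perturbation theory the $R=4$ model is two decoupled $R=3$ models. The rotation $e^{\phi\hat T}$ is a rotation by the same angle $\phi$ in each factor, so each sees the same $\mu$ and $w$. The action $(\Nabla\phi)^2/8\pi g_0$ is shared equally, so each has coupling $2g_0$. Hence $E^{(4)}(g_0)=2E^{(3)}(2g_0)$, which is the stated relation.

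The first two properties give $P_2=p_1n+p_2n^2$. The third gives $2p_1+4p_2=4p_1+4p_2$, so that
\begin{align}
 p_1=0 .
\end{align}
Inserting the one-loop counterterm into the one-loop term also gives only $O(n^2)$. The two-loop counterterm is therefore $O(n^2)$ as well. It follows that neither $\beta$ nor the gaps (\ref{gapsfinal}) receive a two-loop correction at order $\epsilon$. This completes the derivation of Eq.~(\ref{values}).

\section{Conclusion \label{sec:conclusion}}

We have expressed the $O(\epsilon)$ dimension of the interaction at the class-DIII MIPT through two gaps of the vortex-free sigma model. This removes the free parameter from the analysis of Ref.~\cite{FGJL}. Through two loops the interaction is dangerously irrelevant near $R=2$, as FGJL conjectured, although the fixed point and its exponents differ from theirs.

The following problems remain.
\begin{enumerate}
\item The conjecture at $R=1$ is not settled by our expansion. The free-fermion measurement in Sec.~\ref{sec:num} could decide it.
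\item At three loops, the constraints of Sec.~\ref{sec:twoloop} allow a term $n(n-1)(n-2)$. Its coefficient is the first correction to $a$. Since Eq.~(\ref{aformula}) involves only the principal chiral model, which is integrable, an exact evaluation may be possible.
\item Like Ref.~\cite{FGJL}, we have kept only the leading replica anisotropy. Its multifractal higher moments are generated at higher order in $M$. They do not change $\Delta_M$, and we have not analyzed their flow.
\end{enumerate}

\appendix

\section{Mode sums \label{app:sums}}

In $2-\eta$ dimensions, each zero-point energy $\omega$ is replaced by $\omega^{1-\eta}$ times a common factor. This factor tends to one as $\eta\to0$ and is proportional to $L^\eta$. We define $\Lambda$ as this factor times $(1-\eta)\zeta(1+\eta)$, so that $d\Lambda/d\ln L\to1$. In each sum we separate the first two terms of the large-$k$ expansion. The remainder converges at $\eta=0$.

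For $w=0$, the mode $k=0$ gives $\mu/2$. The terms $|k|$ cancel against the vacuum, and the terms $\mu^2/8|k|$ give $\mu^2\Lambda/4$. The remainder is $-\sigma(\mu)$.

For $w=1$, the terms $|k|$ give
\begin{align}
 2\zeta(-1,\tfrac12)-2\zeta(-1)=\tfrac1{12}+\tfrac16=\tfrac14 .
\end{align}
The terms $-1/8|k|$ give $-(\Lambda+2\ln2)/4$, because
\begin{align}
 \zeta(1+\eta,\tfrac12)=(2^{1+\eta}-1)\,\zeta(1+\eta).
\end{align}
The remainder is $-1/4$ from each of $k=\pm1/2$, and $-\tilde\sigma$ from the other modes. The total is $-\Lambda/4-v$.

The summands in Eqs.~(\ref{sigma}) and (\ref{tsigma}) are positive, since $\sqrt{1+t}<1+t/2$ for $t\ne0$. For $\mu=1$ both fall off as $1/(128k^3)$. Listing the first three terms and then the tail,
\begin{align*}
 \sigma(1)&\simeq2\,(6966+947+285+311)\times10^{-6}=0.01702,\\
 \tilde\sigma&\simeq2\,(2453+510+184+241)\times10^{-6}=0.00678 .
\end{align*}
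Thus $v=0.60335$.

\section{Other operators and the loop model \label{app:other}}

At the fixed point, the dimension $\Delta_Q$ of the rank-$Q$ symmetric tensor equals the gap $E_Q$ computed with vortices included. The ratio $E_Q/E_4$ is independent of $g$ at zeroth order. We therefore need only add its corrections of order $\epsilon$ and of order $y_V^2$. The first comes from Eq.~(\ref{EQ}), and the second can be evaluated at $R=2$.

Perturb by $y(V_++V_-)$, where $V_\pm$ are unit-normalized vortex operators of dimension $2+2\delta$. Second-order perturbation theory gives a complex beta integral \cite{DF},
\begin{align}
 \delta E_Q&=-2\pi y^2\int d^2z\,
 \frac{|z|^{2\delta}\,e^{\ii Q\arg z}}{|1-z|^{4+4\delta}}\nonumber\\
 &=-2\pi^2y^2\,\frac{\Gamma(-1-2\delta)}{\Gamma(2+2\delta)}
 \left[\frac{\Gamma(1+\delta+Q/2)}{\Gamma(Q/2-\delta)}\right]^2\!.
\end{align}
The vacuum shift ($Q=0$) vanishes as $\delta\to0$. For $Q\ge1$,
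\begin{align}
 \frac{\delta E_Q}{E_Q}=-2\pi^2y^2\left[\frac1\delta+C+4f(Q)+O(\delta)\right].
\end{align}
Here $C$ is independent of $Q$, and $f(Q)=\Psi(Q/2)+1/Q$, with $\Psi$ the digamma function.

The pole renormalizes the stiffness and cancels in the ratio. It also fixes the normalization. Since $y^2\propto L^{-4\delta}$, it gives $d\ln E_Q/d\ln L=8\pi^2y^2$, which must equal $\dot y_K/2=y_V^2/2$. Using $(y_V^*)^2=\epsilon/4$ and $\Delta_4=2+a\epsilon$, we find
\begin{multline}\label{DeltaQ}
 \Delta_Q=\frac{Q^2}8+\epsilon\bigg\{\frac{Q^2}{16}\left[v+\frac{f(4)-f(Q)}4\right]\\
 -\frac Q8+\sigma(Q/4)\bigg\}.
\end{multline}
In particular, $\Delta_1=1/8-0.0617\,\epsilon$ and $\Delta_2=1/2-0.0511\,\epsilon$.

The loop model with crossings and loop weight $N$ is described by the $\mathbb{RP}^{N-1}$ sigma model \cite{Nahum13}. Expand about the director $(\cos\frac\phi2,\sin\frac\phi2,0,\ldots,0)$. There are $N-2$ real transverse fields with squared mass $-(\Nabla\phi)^2/4$, and they are antiperiodic around a vortex. Their frequencies are those of Eq.~(\ref{omega}). The one-loop results therefore carry over with $\epsilon=(2-N)/2$, and the $2Q$-leg dimension is $x_{2Q}=\Delta_Q$. Table~\ref{tab} uses $N=1$. The argument of Sec.~\ref{sec:twoloop} does not apply to this target space, so those entries are one-loop values.

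\end{document}
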